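# A short proof of the disorder relevance criteria for the generalized Poland–Scheraga model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legrand determined when disorder is relevant for the generalized Poland–Scheraga model with random charges on both strands. We give a short, self-contained proof of his theorems. If partition functions are indexed by the number of contacts, their summed fractional moments are submultiplicative. The critical point shift then follows from Hölder's inequality and an elementary statistical test. The proof needs no spatial coarse graining, no renewal or local limit theorem, and no estimate on homogeneous partition functions. It determines the shift up to slowly varying factors for every charge law, and it shows that the shift need not be monotone in the disorder strength.

## 1. Introduction

### The model

For $x\in\mathbb N^2$, where $\mathbb N=\{1,2,\dots\}$, write $|x|=x_1+x_2$. Under $\mathbf P$, let $\tau_s=(I_s,J_s)$ be a random walk started at $0$, with step distribution
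$$\mathbf P(\tau_1=x)=K(|x|)\quad(x\in\mathbb N^2),\qquad K(m)=L(m)\,m^{-2-\alpha}.$$
Here $\alpha>0$, the function $L>0$ is slowly varying, and the total mass is $1$. Let $\tau'=(I',J')$ be an independent copy.

Under $\mathbb P$, the *charges* $X_i,Y_j$ ($i,j\ge1$) are i.i.d. with a non-degenerate law $\nu$ and moments $m_n$. Assume that $\lambda(\beta)=\log\mathbb E e^{\beta X_1Y_1}$ is finite on $[0,\beta_0)$ for some $\beta_0>0$. Put $\xi_{(i,j)}=e^{\beta X_iY_j-\lambda(\beta)}$ and
$$W_k(x)=\mathbf E[\xi_{\tau_1}\cdots\xi_{\tau_k};\ \tau_k=x],\qquad Z_x=\sum_{k\ge1}e^{hk}W_k(x).$$
Thus $Z_x$ is the usual constrained partition function. A trajectory uses each charge at most once, so $\mathbb EW_k(x)=\mathbf P(\tau_k=x)$.

By Kingman's superadditive ergodic theorem, the free energy
$$F(\beta,h)=\lim_n\tfrac1n\log Z_{(n,n)}=\sup_n\tfrac1n\mathbb E\log Z_{(n,n)}\tag{1}$$
exists a.s. and in $L^1$. The one-jump trajectory and Jensen's inequality give $0\le F(\beta,h)\le F(0,h)$, and $F(0,0)=0$. Also $F$ is convex and nondecreasing in $h$, and positive for large $h$. The critical point is
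$$h_c(\beta)=\inf\{h:F(\beta,h)>0\}\in[0,\infty).$$

Call $\nu$ a *sign law* if it is uniform on $\{-x,x\}$ for some $x>0$. Set
$$r=\begin{cases}1&\text{if }m_1\ne0,\\2&\text{if }m_1=0,\end{cases}\qquad a=2-\frac1{\alpha\wedge1},\qquad b=1-\frac1{\alpha\wedge2}.$$
The symbols $\lesssim$ and $\gtrsim$ denote asymptotic inequalities up to a slowly varying factor. As $\beta\downarrow0$, that factor is a function of $1/\beta$.

### The theorem

**Theorem.**

**(A) Critical point shift.** *We have $\beta^\kappa\lesssim h_c(\beta)\lesssim\beta^\kappa$ as $\beta\downarrow0$ in each of the following cases:*

- *$\nu$ is not a sign law, $\alpha>\frac12$, and $\kappa=\frac{2r}a=\max\big(\frac{2r\alpha}{2\alpha-1},2r\big)$;*
- *$\nu$ is a sign law, $\alpha>1$, and $\kappa=\frac2b=\max\big(\frac{2\alpha}{\alpha-1},4\big)$.*

**(B) Irrelevance.** *Suppose that one of the following holds:*

- *$\{I_s\}\cap\{I'_s\}$ is a.s. finite, as is the case for $\alpha<\frac12$;*
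- *$\nu$ is a sign law and $\{\tau_s\}\cap\{\tau'_s\}$ is a.s. finite, as is the case for $\alpha<1$.*

*Then there is a slowly varying $\Lambda$ such that, for all small $\beta$, we have $h_c(\beta)=0$ and*
$$\Lambda(1/h)\,h^{1/\alpha}\le F(\beta,h)\le F(0,h)\qquad(0<h\le1).$$

**(C) Smoothing.** *Suppose that the law of $(1+\eta)X_1$ has relative entropy at most $c\eta^2$ with respect to $\nu$, for small $\eta>0$. Then, for every $\beta\in(0,\beta_0)$, we have $F(\beta,h_c(\beta)+t)=O(t^2)$ as $t\downarrow0$.*

Giacomin and Khatib [GK, Theorem 1.2] showed that $F(0,h)$ is regularly varying at $0^+$ with index $1/(\alpha\wedge1)$. The hypotheses of (B) force $\alpha\le1$, so its two bounds have the same exponent.

### Previous results

Legrand [Le, Theorems 2.1–2.3, 2.5, 2.7 and Proposition 2.4] proved (B), (C) and a weaker form of (A). His lower bound is $\beta^{\kappa+\varepsilon}$ for every $\varepsilon>0$. His upper bound is the one above, except for centered laws other than sign laws, where it has exponent $\kappa/2$. He closed this gap for Gaussian charges. Berger and Legrand [BLe] closed it for $\frac12<\alpha<1$, in their work on the scaling limit. The model with an i.i.d. field was treated earlier by Berger, Giacomin and Khatib [BGK].

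The hardest part is the lower bound in (A). The only previous proof I know is in [Le, §§5–6 and Appendices A–B]. It adapts the method of [DGLT, BGK], cutting trajectories at the boundary of a square. This requires bivariate renewal and local large deviation estimates, bounds on homogeneous partition functions, and separate summations for $\alpha<1$, $\alpha=1$ and $\alpha>1$. It uses three changes of measure, and for sign laws it refers to [BGK] for the final steps.

### What is new

We cut trajectories after $k$ contacts instead. The whole lower bound then reduces to Proposition 3 and two short tests. The remaining statements follow from one localization lemma and one second moment bound, both valid for all charge laws.

The conclusions are also stronger. The loss $\beta^\varepsilon$ becomes a slowly varying factor, and the upper bound matches in all cases. Section 6 answers two questions raised in [Le, §2.3] about larger $\beta$. As in [Le], relevance at the marginal values of $\alpha$ is not addressed.

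Several ideas are borrowed, although we prove everything we use about the disordered model.

- Submultiplicativity of fractional moments is the argument of Comets and Vargas [CV] for directed polymers. Lacoin [La] combined it with a change of measure and an exponent close to $1$.
- Counting excursions also underlies the variational approach to pinning in [CdH].
- Penalizing an event that is rare, but typical under the size-biased law, is standard; see [GLT, BLa].
- The diagonal band comes from [BGK], and rare stretches come from [GT].
- The second moment method for pinning goes back to [Al, To]. The decomposition of two trajectories into chains and the dilation of the charges come from [Le].

Besides Kingman's theorem and classical inequalities, we use only basic regular variation [BGT, §1.5]. Regularly varying (RV) functions are closed under products, powers and composition. If $f$ is RV of index $c$, then its partial sums and integrals are RV of index $\max(c+1,0)$. If $c>0$, its generalized inverse is RV of index $1/c$.

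## 2. Two preliminary facts

**Lemma 1.** *There are positive integers $n_k$ and $\ell_k$, RV in $k$ with indices $1/(\alpha\wedge1)$ and $1/(\alpha\wedge2)$, such that*
$$\mathbf P(|\tau_k|>n_k)\le\tfrac1{10},\qquad \mathbf P\Big(\max_{s\le k}|I_s-J_s|>\ell_k\Big)\le\tfrac1{10}.$$

*Proof.* Since $\mathbf P(|\tau_1|=m)=(m-1)K(m)$, the tail of $|\tau_1|$ is RV of index $-\alpha$. Hence, for $p=1,2$,
$$\psi_p(n)=\mathbf E\big[1\wedge(|\tau_1|/n)^p\big]=n^{-p}\int_0^npt^{p-1}\mathbf P(|\tau_1|>t)\,dt$$
is RV of index $-(\alpha\wedge p)$. Let $n_k$ and $\ell_k$ be the least integers with $k\psi_1(n_k)\le\frac1{10}$ and $k\psi_2(\ell_k)\le\frac1{10}$.

Exclude steps longer than $n_k$ by a union bound, and apply Markov's inequality to the sum of the other steps. This bounds the first probability by $k\psi_1(n_k)$. The walk $I-J$ is symmetric, so the same argument with Kolmogorov's inequality bounds the second by $k\psi_2(\ell_k)$. ∎

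Let $g(x)=\mathbb E e^{\beta xY_1-\lambda(\beta)}$, which is a probability density with respect to $\nu$. Put
$$d=\|g-1\|_{L^1(\nu)},\qquad\delta=\|g-1\|_{L^2(\nu)},\qquad\sigma^2=\operatorname{Var}\xi_{(1,1)}.$$
By Jensen's inequality, $d\le\delta\le\sigma$.

**Lemma 2.** *As $\beta\downarrow0$, we have $\sigma=O(\beta)$ and $\lambda(\beta)\asymp\beta^r$. For a sign law, $\delta=0$. For any other law, $d\asymp\delta\asymp\beta^r$.*

*Proof.* Write $X=X_1$ and $Y=Y_1$. For $n\ge1$,
$$\mathbb E|XY|^n=(\mathbb EX_+^n+\mathbb EX_-^n)^2\le2(\mathbb EX_+^n)^2+2(\mathbb EX_-^n)^2=2\,\mathbb E(XY)_+^n.$$
So $|XY|$ has an exponential moment, and the series for $e^{\beta XY}$ converges in $L^2$ for small $\beta$. This gives $\sigma=O(\beta)$ and
$$e^{\lambda(\beta)}=\sum_{n\ge0}\frac{\beta^nm_n^2}{n!},\qquad g(x)-1=e^{-\lambda(\beta)}\sum_{n\ge1}\frac{\beta^nm_n}{n!}(x^n-m_n).$$
The first series gives $\lambda(\beta)\asymp\beta^r$. In the second, the first term that is nonzero in $L^2(\nu)$ is the term $n=r$, unless $m_1=0$ and $X^2$ is constant. That exception is the case of a sign law, where $g=1$ on the support by symmetry. ∎

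## 3. The lower bound on the critical point

### 3.1. A testing criterion

Fix $k$. Let $\mathbb Q_k$ be the joint law of trajectory and charges with density $\xi_{\tau_1}\cdots\xi_{\tau_k}$ with respect to $\mathbf P\otimes\mathbb P$. Under $\mathbb Q_k$, the trajectory still has law $\mathbf P$. Given the trajectory, each pair $(X_{I_s},Y_{J_s})$ with $s\le k$ has law $e^{\beta xy-\lambda(\beta)}\nu(dx)\nu(dy)$, and the remaining charges have law $\nu$. These pairs and the remaining charges are all independent.

The criterion says that if the charges alone reveal the presence of $k$ contacts, then the shift is at least of order $1/k$.

**Proposition 3.** *There is a constant $B\ge2$, depending only on $K$, with the following property. Let $\beta\in(0,\beta_0)$ and $k\ge2$. If an event $A$, depending only on the charges, satisfies*
$$\mathbb P(A)\le k^{-B}\qquad\text{and}\qquad\mathbb Q_k(A)\ge\tfrac12,$$
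*then $h_c(\beta)\ge1/(8k)$.*

*Proof.* Let $\gamma=(\alpha\wedge1)/2$. Choose $C_0\ge1$ such that $\mathbf E|\tau_k|^\gamma\le k\,\mathbf E|\tau_1|^\gamma\le k^{C_0}$ for all $k\ge2$. Set
$$B=\frac{45C_0}\gamma,\qquad\varepsilon=\frac\gamma{30C_0\log k},\qquad\theta=\frac1{1+\varepsilon}.$$
Then $6\varepsilon\le\gamma$. By Jensen's inequality and direct substitution,
$$\mathbf E|\tau_k|^{6\varepsilon}\le e^{1/5}\le\tfrac54,\qquad k^{-2B\varepsilon}=e^{-3}\le\tfrac1{10}.\tag{2}$$

Define $\varphi_j=\sum_x\mathbb E[W_j(x)^\theta]$. The Markov property gives
$$W_{j+l}(x)=\sum_yW_j(y)\,W_l^y(x-y),$$
where $W^y_l$ is built from the charges $(X_{y_1+i},Y_{y_2+i})_{i\ge1}$. The factor $W_j(y)$ uses none of these charges, so the two factors are independent. Since $w\mapsto w^\theta$ is subadditive,
$$\varphi_{j+l}\le\varphi_j\varphi_l.\tag{3}$$

Next, let $f(x)>0$ be functions of the charges with $\sum_x\mathbb Ef(x)\le1$. Write $W^\theta=(Wf^{-\varepsilon})^\theta f^{1-\theta}$ and apply Hölder's inequality jointly in $x$ and the charges:
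$$\varphi_j\le\Big(\sum_x\mathbb E[W_j(x)f(x)^{-\varepsilon}]\Big)^\theta=\big(\mathbb E_{\mathbb Q_j}[f(\tau_j)^{-\varepsilon}]\big)^\theta.$$
Note that $\sum_{x\in\mathbb N^2}|x|^{-3}=\zeta(2)-\zeta(3)<\frac12$. The choice $f(x)=|x|^{-3}$ shows that $\varphi_1<\infty$. The choice $f(x)=|x|^{-3}(1+k^B\mathbf 1_A)$ is also allowed. With Cauchy–Schwarz and (2), it gives
$$\varphi_k^{2/\theta}\le\mathbf E|\tau_k|^{6\varepsilon}\,\big(\mathbb Q_k(A^c)+k^{-2B\varepsilon}\big)\le\tfrac54\cdot\tfrac35=\tfrac34.$$

Take $h=1/(8k)$. Then $e^{\theta hk}\varphi_k\le(\frac34e^{1/4})^{\theta/2}<1$, so (3) yields
$$\sup_x\mathbb EZ_x^\theta\le\sum_{j\ge1}e^{\theta hj}\varphi_j<\infty.$$
As $\mathbb E\log Z_x\le\theta^{-1}\log\mathbb EZ_x^\theta$, we conclude that $F(\beta,h)=0$. ∎

### 3.2. Laws other than sign laws: test one strand

Suppose $d>0$. Let $\phi=\operatorname{sign}(g-1)$, so that $\int\phi g\,d\nu-\int\phi\,d\nu=d$. Define
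$$S=\sum_{i\le n_k}\big(\phi(X_i)-\mathbb E\phi(X_i)\big),\qquad A=\{S\ge kd/2\}.$$
Under $\mathbb P$, the sum $S$ is centered.

Under $\mathbb Q_k$, condition on a trajectory with $|\tau_k|\le n_k$. The $X_i$ are then independent. Exactly $k$ of those in the sum have law $g\nu$, and the others have law $\nu$. So $S$ has conditional mean $kd$.

Hoeffding's inequality and Lemma 1 give
$$\mathbb P(A)\le e^{-k^2d^2/(8n_k)},\qquad\mathbb Q_k(A^c)\le\tfrac1{10}+e^{-k^2d^2/(8n_k)}.$$
By Proposition 3,
$$h_c(\beta)\ge\frac1{8k}\qquad\text{whenever }k\ge2\text{ and }\frac{k^2}{n_k\log k}\ge\frac{8B}{d^2}.\tag{4}$$
The function $k^2/(n_k\log k)$ is RV of index $a$, which is positive for $\alpha>\frac12$. Since $d\asymp\beta^r$, the least admissible $k$ is $\lesssim\beta^{-2r/a}$. Thus $h_c(\beta)\gtrsim\beta^{2r/a}$.

### 3.3. Sign laws: test the correlation between the strands

After rescaling $\beta$, the charges are $\pm1$. Let $\rho=\tanh\beta$. Under $\mathbb Q_k$, given $\tau$, the two charges at each of the *contacts* $\tau_1,\dots,\tau_k$ are fair signs with correlation $\rho$. Put
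$$D=\{(i,j)\in\mathbb N^2:i\le n_k,\ |i-j|\le\ell_k\},\qquad v=\#D\le3n_k\ell_k.$$
Define
$$V_i=\sum_{j:(i,j)\in D}Y_j,\qquad S=\sum_{(i,j)\in D}X_iY_j=\sum_iX_iV_i,$$
$$A=\Big\{S\ge\rho k/2,\ \ \sum_iV_i^2\le10v\Big\}.$$
Hoeffding's inequality, applied conditionally on $Y$, gives $\mathbb P(A)\le e^{-\rho^2k^2/(80v)}$.

Under $\mathbb Q_k$, the $Y_j$ are still independent fair signs. So $\sum_iV_i^2$ has mean $v$, and it exceeds $10v$ with probability at most $\frac1{10}$.

By Lemma 1, all $k$ contacts lie in $D$ with probability at least $\frac8{10}$. Condition on such a trajectory. Then $S$ has mean $\rho k$. Two distinct terms $X_iY_j$ and $X_{i'}Y_{j'}$ are uncorrelated unless $(i,j')$ and $(i',j)$ are both contacts, in which case their covariance is $\rho^2$. For each $(i,j)$ there is at most one such $(i',j')$. So $S$ has conditional variance at most $2v$, and Chebyshev's inequality gives
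$$\mathbb Q_k(A^c)\le\frac3{10}+\frac{8v}{\rho^2k^2}.$$

Both hypotheses of Proposition 3 therefore hold if $\rho^2k^2\ge80Bv\log k$. Hence
$$h_c(\beta)\ge\frac1{8k}\qquad\text{whenever }k\ge2\text{ and }\frac{k^2}{n_k\ell_k\log k}\ge\frac{240B}{\rho^2}.\tag{5}$$
For $\alpha>1$, the function $k^2/(n_k\ell_k\log k)$ is RV of index $b>0$. Thus $h_c(\beta)\gtrsim\beta^{2/b}$.

This proves all the lower bounds in (A).

## 4. Upper bounds on the critical point, and irrelevance

### 4.1. One good block suffices

Let $U_n=\sum_{x\in\{1,\dots,n\}^2}Z_x$.

**Lemma 4.** *Let $h,t\ge0$, and suppose that $\mathbb P(U_n\ge e^t)\ge p>0$. Put $R=\lceil1/p\rceil(n+1)+1$. Then*
$$R\,F(\beta,h)\ge t/2-C_1\log R-2\lambda(\beta),$$
*where $C_1$ depends only on $K$.*

*Proof.* Choose $C_1$ so that $K(m)\ge R^{-C_1/2}$ whenever $R\ge3$ and $2\le m\le2R$. Let $M=\lceil1/p\rceil$ and $z_j=(j(n+1)+1)\cdot(1,1)$, so that $z_M=(R,R)$.

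For $0\le j<M$, call the block $z_j+\{1,\dots,n\}^2$ *good* if $U_n$, computed from the charges of this block, is at least $e^t$. These $M$ events and the weights $\xi_{z_0},\dots,\xi_{z_M}$ depend on disjoint sets of charges. In particular, some block is good with probability at least $1-(1-p)^M\ge\frac12$.

If $j$ is the first good block, keep only the trajectories that jump to $z_j$, move inside that block, and then jump to $z_M$. This gives
$$Z_{z_M}\ge R^{-C_1}e^t\xi_{z_j}\xi_{z_M}.$$
If no block is good, a single jump gives $Z_{z_M}\ge R^{-C_1}\xi_{z_M}$.

Take logarithms and expectations, using independence, $\lambda(\beta)\ge0$, and $\mathbb E\log\xi_z=\beta m_1^2-\lambda(\beta)\ge-\lambda(\beta)$. The claim follows from (1). ∎

### 4.2. A second moment bound for all laws

Let $N_0,N_1,N_2$ count the pairs $(s,t)\in\{1,\dots,k\}^2$ with $\tau_s=\tau'_t$, with $I_s=I'_t$, and with $J_s=J'_t$, respectively. By symmetry, $N_1$ and $N_2$ have the same law.

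**Proposition 5.** *There is a constant $C_2$, depending only on $K$, with the following property. Suppose that $\sigma\le\frac12$, $\lambda(\beta)\le1$, $k\ge2$, and*
$$\sigma^2\,\mathbf EN_0+\delta^2\,\mathbf EN_1\le\tfrac1{200}.\tag{6}$$
*Then $F(\beta,h)\ge1/n_k$ for all $h\ge C_2(\log k)/k$. In particular, $h_c(\beta)\le C_2(\log k)/k$.*

*Proof.* We first show that $W=\sum_xW_k(x)$ satisfies $\mathbb EW^2\le2$.

Let $T$ be the self-adjoint operator on $L^2(\nu)$ with kernel $e^{\beta xy-\lambda(\beta)}$. Then $T1=g$, and the kernel differs from $1$ by $\sigma$ in $L^2(\nu\otimes\nu)$. For a constant $c$ and a function $u\perp1$,
$$|\langle c+u,T(c+u)\rangle|\le c^2+2|c|\delta\|u\|+\tfrac12\|u\|^2\le(1+2\delta^2)c^2+\|u\|^2.$$
Hence $\|T\|\le e^{2\delta^2}$.

Regard a point $(i,j)$ as an edge joining the charges $X_i$ and $Y_j$. The first $k$ points of $\tau$ form a matching, and so do those of $\tau'$. The union of the two matchings consists of disjoint paths and cycles. On a cycle, both matchings are increasing bijections between the same two finite sets, so they coincide. Thus every cycle is a double edge.

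The expectation $\mathbb E\prod_{s\le k}\xi_{\tau_s}\xi_{\tau'_s}$ factorizes over these components.

- A double edge contributes $1+\sigma^2$.
- A single edge contributes $1$.
- A path with $m\ge2$ edges contributes $\langle1,T^m1\rangle\le e^{2\delta^2m}\le e^{4\delta^2(m-1)}$. Each of its $m-1$ interior vertices is counted by $N_1$ or $N_2$.

Therefore
$$\mathbb EW^2\le\mathbf E\exp\big(\sigma^2N_0+4\delta^2N_1+4\delta^2N_2\big).\tag{7}$$

We now use Khas'minskii's argument. Let $N$ be any of the three counts. The pairs it counts increase in both $s$ and $t$, so independence of increments gives $\mathbf E\binom Nj\le(\mathbf EN)^j$. Thus
$$\mathbf Ee^{wN}=\sum_{j\ge0}(e^w-1)^j\,\mathbf E\binom Nj\le2\qquad\text{if }(e^w-1)\mathbf EN\le\tfrac12.$$
Since $e^w-1\le7w$ on $[0,3]$, condition (6) allows $w=3\sigma^2$ for $N_0$, and $w=12\delta^2$ for $N_1$ and $N_2$. Hölder's inequality in (7) gives $\mathbb EW^2\le2$.

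The variable $W'=\sum_{|x|\le n_k}W_k(x)\le W$ has mean at least $0.9$. By the Paley–Zygmund inequality,
$$\mathbb P(W'\ge e^{-1})\ge(0.9-e^{-1})^2/2>\tfrac18.$$
Also $U_{n_k}\ge e^{hk}W'$. Apply Lemma 4 with $p=\frac18$ and $t=hk-1$. Here $R\le17n_k$, so $\log R=O(\log k)$. If $C_2$ is large enough and $hk\ge C_2\log k$, we obtain $R\,F(\beta,h)\ge17$, which proves the claim. ∎

### 4.3. Counting intersections

**Lemma 6.** *There are numbers $q_s$ with $q_s\le Cs^{-1/2}$ and $q_s\lesssim s^{-1/\alpha}$ such that*
$$\mathbf EN_0\le\sum_{s\le k}q_s,\qquad\mathbf EN_1\le\min\Big(k,\ 2\sum_{s\le k}sq_s\Big).$$

*Proof.* Let $\mathcal G$ be generated by the step lengths $|\tau_s-\tau_{s-1}|$, and put
$$q_s=\mathbf E\max_i\mathbf P(I_s=i\mid\mathcal G).$$
Given $\mathcal G$ and $\tau'$, the norm $|\tau_s|$ is known, and $\tau'$ has at most one point of that norm. Hence $\mathbf P(\tau_s\in\tau')\le q_s$. Also $\mathbf P(I_s=I'_t)\le q_{\max(s,t)}$ and $N_1\le k$. Summing gives the two bounds on the expectations.

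To estimate $q_s$, note that the steps are independent given $\mathcal G$. A step of length $m$ has first coordinate uniform on $\{1,\dots,m-1\}$.

Each step of length $3$ therefore adds a fair coin to $I_s$. The number $M$ of such steps is binomial with parameters $s$ and $p=2K(3)$. A sum of $M$ fair coins has atoms of size at most $(1+M)^{-1/2}$. So
$$q_s\le\big(\mathbf E(1+M)^{-1}\big)^{1/2}\le(ps)^{-1/2}.$$

Likewise, a single step longer than $m$ makes every atom at most $1/m$. So
$$q_s\le1/m+e^{-s\mathbf P(|\tau_1|>m)}.$$
For large $s$, take the largest $m$ with $\mathbf P(|\tau_1|>m)\ge(\log s)/(\alpha s)$. This $m$ is RV in $s$ of index $1/\alpha$, so $q_s\lesssim s^{-1/\alpha}$. ∎

### 4.4. The upper bounds in (A)

By Lemma 2, $\sigma^2=O(\beta^2)$ and $\delta^2=O(\beta^{2r})$. For every $\alpha$, Lemma 6 gives $\mathbf EN_0=O(\sqrt k)$ and $\mathbf EN_1\le k$. Since $r\le2$, condition (6) holds for small $\beta$ with $k=\lfloor c\beta^{-2r}\rfloor$, where $c>0$ is small. By Proposition 5,
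$$h_c(\beta)=O\big(\beta^{2r}\log(1/\beta)\big)\qquad\text{for every }\alpha>0\text{ and every }\nu.\tag{8}$$
This settles the first case of (A) when $\alpha\ge1$.

If $\frac12<\alpha<1$, then $\mathbf EN_0$ is bounded and $\mathbf EN_1\lesssim k^a$. So (6) holds for some $k\gtrsim\beta^{-2r/a}$, and $h_c(\beta)\lesssim\beta^{2r/a}$.

If $\nu$ is a sign law and $\alpha>1$, then $\delta=0$ and $\mathbf EN_0\lesssim k^b$. So (6) holds for some $k\gtrsim\beta^{-2/b}$, and $h_c(\beta)\lesssim\beta^{2/b}$. This completes (A). ∎

### 4.5. Proof of (B)

Lemma 6 shows that the two intersections in (B) are a.s. finite for $\alpha<\frac12$ and for $\alpha<1$, respectively.

Each intersection is a renewal process. If it is a.s. finite, its cardinality is geometric and so has finite mean. Since $N_0\le N_1$, either hypothesis makes $\mathbf EN_0$ bounded in $k$. Moreover, either $\mathbf EN_1$ is bounded or $\delta=0$.

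For small $\beta$, condition (6) therefore holds for all $k$, and $h_c(\beta)=0$. This conclusion applies in particular to sign laws, so (A) forces $\alpha\le1$.

For $h\in(0,1]$, let $k(h)$ be the least $k\ge2$ with $C_2(\log k)/k\le h$. Proposition 5 gives $F(\beta,h)\ge1/n_{k(h)}$. The function $n_{k(h)}$ is RV in $1/h$ of index $1/\alpha$, which proves the lower bound. The upper bound is Jensen's inequality. ∎

## 5. Proof of (C)

Let $G(\beta,u)=F(\beta,u+\lambda(\beta))$. This is the free energy for the contact weights $e^{\beta X_iY_j+u}$. It is jointly convex and $G(0,0)=0$, so
$$G(s\beta,su)\le s\,G(\beta,u)\qquad(0\le s\le1).\tag{9}$$

Fix $\beta\in(0,\beta_0)$ and put $u=h_c(\beta)-\lambda(\beta)$, so that $G(\beta,u)=0$. By (8) and Lemma 2, we have $h_c(s\beta)<\lambda(s\beta)$ for small $s>0$. Hence $G(s\beta,0)>0$, and (9) gives $G(\beta,0)>0$. It follows that $u<0$.

Take a small $\eta>0$, and suppose that $\Gamma=G((1+\eta)\beta,u)$ is positive. Work at $h=h_c(\beta)$, and let $E_n=\{U_n\ge e^{n\Gamma/2}\}$. Let $\widetilde{\mathbb P}_n$ be the law of the charges after $X_1,\dots,X_n$ are multiplied by $1+\eta$. Since $U_n\ge Z_{(n,n)}$, the convergence in (1) gives $\widetilde{\mathbb P}_n(E_n)\to1$.

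The entropy inequality reads
$$\widetilde{\mathbb P}_n(E_n)\log\frac1{\mathbb P(E_n)}\le H(\widetilde{\mathbb P}_n\mid\mathbb P)+\log2\le cn\eta^2+\log2.$$
Apply Lemma 4 with $p=\mathbb P(E_n)$ and $t=n\Gamma/2$. Because $F(\beta,h_c(\beta))=0$, it gives $n\Gamma/4\le C_1cn\eta^2+o(n)$. So $\Gamma\le4C_1c\eta^2$, and this is also true if $\Gamma=0$.

Finally, by (9),
$$F\Big(\beta,\ h_c(\beta)+\frac{|u|\eta}{1+\eta}\Big)=G\Big(\beta,\frac u{1+\eta}\Big)\le\Gamma\le4C_1c\eta^2.$$
Since $u\neq0$, this proves (C). ∎

## 6. Beyond small disorder

In [Le, §2.3] it is left open whether $h_c(\beta)>0$ for all $\beta>0$ in the relevant regime, and whether $h_c$ is nondecreasing. The bounds (4) and (5) do not require $\beta$ to be small, and this leads to answers to both questions.

**Corollary 7.**

1. *Suppose that $\alpha>\frac12$ and the support of $\nu$ has at least three points, or that $\alpha>1$ and $\nu$ is a sign law. Then $h_c(\beta)>0$ for every $\beta\in(0,\beta_0)$.*
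2. *If $\frac12<\alpha<1$, there are a two-point law $\nu$ and a number $\beta_*>0$ such that $h_c(\beta_*)=0$, while $h_c(\beta)>0$ for every other $\beta>0$.*

*Proof.* The function $g$ is strictly convex on the interval where it is finite, so it equals $1$ at no more than two points. Thus $d>0$ when the support has at least three points. Part 1 now follows from (4) and (5).

For part 2, give mass $p$ to the point $2$ and mass $1-p$ to the point $-1$. Then $d=0$ exactly when $g(2)=g(-1)$, that is, when
$$pe^{4\beta}+(1-p)e^{-2\beta}=pe^{-2\beta}+(1-p)e^\beta.$$
For $\beta>0$, this is equivalent to $p=1/(2+e^{3\beta})$.

Choose $p=1/(2+e^{3\beta_*})$. By (4), $h_c(\beta)>0$ for all positive $\beta\ne\beta_*$.

At $\beta_*$ we have $\delta=0$. The charges are bounded by $2$, so $\sigma$ and $\lambda$ are $O(\beta_*)$ uniformly in $p$. Since $\alpha<1$, the expectation $\mathbf EN_0$ is bounded. If $\beta_*$ is small enough, Proposition 5 therefore applies for every $k\ge2$, and $h_c(\beta_*)=0$. ∎
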